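# A One-Swap Proof of Tree Stability in Social Distancing Network Creation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Social Distancing Network Creation Game, an agent earns $\alpha$ for each neighbor and also profits from being far away from the other agents. The main theorem of Friedrich, Gawendowicz, Lenzner, and Melnichenko [ICALP 2022] states that, on every connected host network with $n$ nodes, every Swap-Maximal Routing-Cost Spanning Tree is pairwise stable for $\alpha\le\frac n3$. Their proof solves a quadratically constrained optimization problem over several pages, with separate arguments for odd and even cycles.

We give a short, self-contained proof that cuts the tree into three parts and evaluates one edge swap. It has no case distinction. The same inequalities give stability for $\alpha\le\lceil(1-\frac2g)n\rceil$ on host networks of girth at least $g$. For general host networks, we show that $\lceil\frac n3\rceil$ is the exact limit up to which a stable spanning tree is guaranteed.

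## 1 Introduction

Game-theoretic models of network formation ask which networks persist when the nodes themselves decide on the links. Usually, links are expensive and short distances are desirable. The Social Distancing Network Creation Game of Friedrich, Gawendowicz, Lenzner, and Melnichenko [5] reverses both preferences: agents enjoy direct contacts, but want to stay far from the possible sources of an infection.

If a host network restricts the available links, it is not clear that this game has any stable state. The main theorem of [5] provides one for all $\alpha\le\frac n3$. It suffices to take a spanning tree whose summed distances cannot be increased by exchanging a single edge. The statement is simple, but its proof is a long computation. In this paper we derive it directly from the fact that one of three sets covering all nodes must contain at least a third of them.

### 1.1 Model and Notation

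We use the model of [5]. Networks are finite, simple, undirected, and unweighted. For a network $G=(V,E_G)$, we write $G+e$ and $G-e$ for the result of inserting or deleting an edge $e$, and $d_G(v,x)$ for the number of edges on a shortest path from $v$ to $x$. For $X\subseteq V$, let $d_G(v,X):=\sum_{x\in X}d_G(v,x)$. The *routing costs* of $G$ are $d_G(V,V):=\sum_{v\in V}d_G(v,V)$, so every unordered pair of nodes is counted twice.

An instance of the *Social Distancing Network Creation Game* (SDNCG) consists of a connected *host network* $H=(V,E_H)$, whose $n$ nodes are the *agents*, and a parameter $\alpha>0$. The *states* are the connected spanning subnetworks of $H$. In state $G$, agent $v$ has utility
$$u_v(G):=\alpha\deg_G(v)+d_G(v,V).$$
There are two kinds of *improving moves*:

- deleting an edge, if the network stays connected and at least one endpoint strictly gains utility;
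- inserting an edge of $H$, if both endpoints strictly gain utility.

A state is *pairwise stable* [6], or just *stable*, if it admits no improving move.

A spanning tree $T$ of $H$ is a *Swap-Maximal Routing-Cost Spanning Tree* (SMRCST) if $d_{T'}(V,V)\le d_T(V,V)$ holds for every spanning tree of $H$ of the form $T'=T-f+e$. In particular, a spanning tree with maximum routing costs is an SMRCST, so one always exists.

### 1.2 Related Work

The SDNCG inverts the objective of the Network Creation Game by Fabrikant et al. [4] and of its bilateral version by Corbo and Parkes [2]. Demaine et al. [3] studied the Network Creation Game on host networks.

The closest work is [5], which contains the only earlier proof of the theorem that we know of. We describe it as given in the arXiv version. The proof considers the cycle closed by a new edge and assigns one variable to each node of the cycle, namely the size of the subtree attached there. Swap-maximality then becomes a system of quadratic constraints. Cycles of length 3 and 4 are handled directly. For longer cycles, the proof uses two swaps opposite the new edge, redistributes the variables in three rounds for odd length and four rounds for even length, and finally solves a quadratic inequality. We keep the initial reduction of [5] to a lower bound on the distance decrease of one endpoint. Our three-part count extends their argument for cycles of length 3.

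Swaps in which an agent redirects one of its own edges were studied by Alon et al. [1], who compared subtree sizes to analyze swap-stable trees. Lenzner [7] showed that on trees the routing costs are an ordinal potential for such swaps. The reason is that a swap changes the routing costs by the change in the agent's own summed distances times twice the size of the subtree that moves with it. We use this known identity and rederive it below. No result from the literature is needed in our proofs.

### 1.3 Our Contribution

We prove the main theorem of [5] in full (Theorem 1). The simplification comes from two choices. First, we swap the new edge against a tree edge *adjacent* to it. The size of the moved subtree then factors out, and the constraint becomes linear. Second, we treat everything between the two endpoints as one set and swap at the endpoint that is closer to this set in total. The internal structure of the set, including the parity of the cycle, then plays no role.

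As a by-product, we obtain a larger range of stability for host networks without short cycles. A small example shows that the general bound is exact (Theorem 2). Table 1 gives an overview.

| Host network | Every SMRCST is stable, by [5] | Every SMRCST is stable, this paper |
|---|---|---|
| arbitrary | $\alpha\le\frac n3$ | $\alpha\le\lceil\frac n3\rceil$, tight for all $n\ge3$ |
| triangle-free | $\alpha\le\frac n3$ | $\alpha\le\lceil\frac n2\rceil$ |
| girth at least $g$ | $\alpha\le\frac n3$ | $\alpha\le\lceil(1-\frac2g)n\rceil$ |

*Table 1: The range stated in the main theorem of [5] and the ranges given by Theorem 2.*

## 2 General Host Networks

We first prove the stability theorem. Afterwards, we examine how far its range of $\alpha$ can be extended.

### 2.1 Stable Networks

Intuitively, a new edge brings each endpoint closer to the subtree hanging at the other endpoint. If one of these two subtrees is large, the edge is rejected. If both are small, most nodes lie between them, and moving one subtree to the far side of the other would increase the routing costs.

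**Theorem 1** (Friedrich et al. [5])**.** *If $H$ is a connected host network with $n$ nodes and $\alpha\le\frac n3$, then every SMRCST of $H$ is pairwise stable.*

*Proof.* Let $T$ be an SMRCST. Deleting an edge disconnects $T$, so only insertions matter. Fix $e=\{v,w\}\in E_H\setminus E_T$, and for $z\in\{v,w\}$ let
$$\Delta_z:=d_T(z,V)-d_{T+e}(z,V).$$
Inserting $e$ changes the utility of $z$ by $\alpha-\Delta_z$. It therefore suffices to show that $\max\{\Delta_v,\Delta_w\}\ge\frac n3$.

Let $\ell:=d_T(v,w)\ge2$. Deleting the first and the last edge of the $v$–$w$ path splits $T$ into three components, with node sets $A\ni v$, $B\ni w$, and $M$ (see Figure 1). By symmetry, we may assume that
$$d_T(v,M)\le d_T(w,M).\tag{1}$$

```
        +------------- e -------------+
        |                             |
     (  v  )---f---(  ...  )-------(  w  )
        A              M              B
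```

*Figure 1: The three parts of $T$. Replacing $f$ by $e$ detaches $A$ from $M$ and attaches it to $w$.*

For $x\in B$ we have $d_T(v,x)=\ell+d_T(w,x)$, so inserting $e$ brings $v$ closer to $x$ by $\ell-1$. The same holds for $w$ and each node of $A$, and no distance grows. Hence
$$\Delta_v\ge(\ell-1)|B|\qquad\text{and}\qquad\Delta_w\ge(\ell-1)|A|.\tag{2}$$

Let $f$ be the edge of $T$ joining $v$ to $M$, and consider the spanning tree $T':=T-f+e$. Distances within $A$ and within $B\cup M$ are the same in $T$ and $T'$. For $a\in A$ and $x\in B\cup M$, the distance changes from $d_T(a,v)+d_T(v,x)$ to $d_T(a,v)+1+d_T(w,x)$. Since $T$ is swap-maximal,
$$
\begin{aligned}
0\ \ge\ \frac{d_{T'}(V,V)-d_T(V,V)}{2|A|}
&=\sum_{x\in B\cup M}\bigl(1+d_T(w,x)-d_T(v,x)\bigr)\\
&=-(\ell-1)|B|+|M|+d_T(w,M)-d_T(v,M).
\end{aligned}
$$
With (1) and (2), this gives
$$|M|\le(\ell-1)|B|\le\Delta_v.\tag{3}$$

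By (2), (3), and $\ell\ge2$, each of $|A|$, $|B|$, and $|M|$ is at most $\max\{\Delta_v,\Delta_w\}$. These three numbers sum to $n$, so $\max\{\Delta_v,\Delta_w\}\ge\frac n3$. ∎

### 2.2 The Range of Stability

The last step of the proof discards the factor $\ell-1$ in (2). Keeping it gives a better bound when the host network has no short cycles. In the presence of triangles, nothing beyond rounding can be gained.

**Theorem 2** (Range of Stability)**.** *Let $n\ge3$.*

1. *Let $g\ge3$, and let $H$ be a connected host network with $n$ nodes and no cycle of length less than $g$. For $\alpha\le\lceil(1-\frac2g)n\rceil$, every SMRCST of $H$ is pairwise stable.*
2. *There is a connected host network with $n$ nodes in which no spanning tree is pairwise stable for any $\alpha>\lceil\frac n3\rceil$.*

*Proof of statement 1.* We use the notation from the proof of Theorem 1 and put $\Delta:=\max\{\Delta_v,\Delta_w\}$. The edge $e$ closes a cycle of length $\ell+1$ in $H$, so $\ell-1\ge g-2$. Inequalities (2) and (3) do not depend on $\alpha$, and they yield
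$$n=|A|+|B|+|M|\le\frac{2\Delta}{g-2}+\Delta=\frac{g}{g-2}\,\Delta.$$
As $\Delta$ is an integer, $\Delta\ge\lceil(1-\frac2g)n\rceil\ge\alpha$. Thus inserting $e$ is not an improving move. ∎

*Proof of statement 2.* Take three disjoint stars with $n$ nodes in total, each having $\lfloor\frac n3\rfloor$ or $\lceil\frac n3\rceil$ nodes, and join their centers by a triangle. (A star may be a single node.) Every spanning tree of this host network omits exactly one edge $\{v,w\}$ of the triangle. Inserting this edge reduces the distance from $v$ to each node of the star of $w$ by one and leaves all other distances from $v$ unchanged. The same holds with $v$ and $w$ exchanged. So both endpoints gain at least $\alpha-\lceil\frac n3\rceil>0$. ∎

Taking $g=3$ in statement 1 and combining it with statement 2, we see that, for $n\ge3$, every connected host network with $n$ nodes has a stable spanning tree if and only if $\alpha\le\lceil\frac n3\rceil$.

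## 3 Conclusion

The stability of Swap-Maximal Routing-Cost Spanning Trees follows from one swap per missing edge, and the constant $\frac13$ reflects the three parts into which that edge divides the tree.

Friedrich et al. [5] ask whether stable states exist for every host network and every $\alpha$. We do not settle this question. Theorem 2 shows that a positive answer must use states with cycles as soon as $\alpha>\lceil\frac n3\rceil$. It would be interesting to find a local optimality condition for such states that takes over the role of swap-maximality.
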